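\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Zt}{\mathbb{Z}/2}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Nb}{\mathsf{N}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\KS}{\operatorname{KS}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Simple noncommutative singularities and finite Coxeter groups}
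\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hochschild cohomology of a category of matrix factorizations is the Jacobian
algebra of the potential. With this in mind, we call a smooth and proper
$\Zt$-graded dg category a noncommutative singularity if its Hochschild
cohomology is even and local. We prove that the deformation spaces of the simple
Gorenstein noncommutative singularities, equipped with the cup product, are
exactly the orbit spaces of the irreducible finite Coxeter groups. The main step
is a construction of categories of types $B_n$, $F_4$, $H_3$, $H_4$ and
$I_2(m)$. They are obtained by gluing two matrix factorization categories along
a quadratic factor of a sum of Chebyshev polynomials. We calculate the
Hochschild cohomology and the versal deformation of all gluings of this kind.
\end{abstract}

\tableofcontents

\section{Introduction}

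Let $w$ be a complex polynomial which vanishes at the origin and has an isolated
critical point there. Dyckerhoff \cite{dyck} proved that the matrix
factorizations of $w$ form a smooth and proper $\Zt$-graded dg category whose
Hochschild cohomology is the Jacobian algebra of $w$. It follows that the formal
deformations of this category are the unfoldings of $w$. The cup product is then
the classical multiplication of vector fields on the base of the versal
unfolding.

These structures make sense for every smooth and proper $\Zt$-graded dg category
whose Hochschild cohomology is even and local. We call such a category a
noncommutative singularity. It has a smooth deformation space, a multiplication
of vector fields and critical values, and so one can ask which noncommutative
singularities are simple. For hypersurfaces the answer is Arnold's list $A_n$,
$D_n$, $E_6$, $E_7$, $E_8$. We answer the question on the level of deformation
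spaces, assuming that the Hochschild cohomology is Gorenstein. The list which
appears is that of all irreducible finite Coxeter groups, including the
noncrystallographic ones (Theorem \ref{classification}).

Section \ref{sect.survey} records the results of \cite{dyck} which we use,
together with the exact sequence for the Hochschild cohomology of a gluing.

In Section \ref{sect.def}, we show that the deformation space of a
noncommutative singularity is a formal F-manifold with an Euler field, and we
define simple singularities.

Section \ref{sect.gluing} contains the construction. Given $m\ge 3$ and
polynomials $p,g$ in variables $y_1,\dots,y_n$, we produce a smooth and proper
category with Hochschild cohomology
\[
\C[[y]][\xi]\big/\big(\xi^2-m^2p^{m-2},\;
\partial_1g+\xi\,\partial_1p,\dots,\partial_ng+\xi\,\partial_np\big),
\]
provided this algebra is nonzero and finite dimensional (Theorem
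\ref{construction}). It plays the role of the category of matrix factorizations
of the two-valued function $g\pm2p^{m/2}$. The proof comes down to a short exact
sequence of three Jacobian-type rings.

In Section \ref{sect.class}, we prove the classification. That only Coxeter
groups can occur is deduced from a theorem of Hertling. That all of them do
occur follows from the construction. The last section compares the new
noncommutative spaces with those attached to hypersurfaces.

We now describe the relation to earlier work. The groups $B_n$ and $F_4$ entered
singularity theory through Arnold's boundary singularities \cite{arnold}. The
noncrystallographic groups appeared in the obstacle problem, and Shcherbak
\cite{shcherbak} found them inside the unfoldings of $A_4$, $D_6$ and $E_8$.
Givental \cite{givental} treated all finite Coxeter groups uniformly by means of
Lagrange maps of singular varieties, and the two-valued functions above are
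essentially his generating families. Dubrovin \cite{dubrovin} made the orbit
spaces into Frobenius manifolds. Building on Givental's work, Hertling
\cite{hertling} characterized them among F-manifolds. That homotopy Gerstenhaber
algebras give rise to F-manifolds is due to Merkulov \cite{merkulov}. We include
a direct proof in our curved $\Zt$-graded setting. Thus neither the F-manifolds
nor their classification are new. What is new, to our knowledge, is that they
are all the full deformation spaces of smooth and proper categories.

The factorization of Chebyshev polynomials which we use is classical (see
\cite{bilu}). In its undeformed form, our gluing kernel is one of the
permutation defects studied in \cite{br,drr}. Ambrosino, Gaberdiel and Nakayama
\cite{agn} show that preserving such defects singles out the Chebyshev
deformation. A different categorification of the noncrystallographic types, by
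foldings of quivers, is given in \cite{dt}.

The limits of the result should be stated plainly. We classify deformation
spaces and not categories, and the Gorenstein condition is an assumption. The
results also do not bear on the principal open problem about matrix
factorizations themselves, the rank conjecture of Buchweitz, Greuel and Schreyer
\cite{bgs}, which we have not been able to settle.

\section{Matrix factorizations and gluing}
\label{sect.survey}

We work over $\C$. All dg categories are $\Zt$-graded and have finitely many
objects, so that they may be regarded as dg algebras. They stand for their
categories of perfect modules. The even and odd parts of Hochschild cohomology
are denoted by $\HH^0$ and $\HH^1$.

\subsection{Dyckerhoff's results}

Let $R$ be the local ring of an affine space at the origin. Let $w\in R$ vanish
at the origin and have an isolated critical point there. We write $G$ for the
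stabilized residue field, $A_w=\End_R(G)$ for its endomorphism dg algebra, and
$\Jac(w)$ for the Jacobian algebra. Let $(R',w',G')$ be a second such triple.

\begin{theo}[Dyckerhoff]\label{dyck}
\leavevmode
\begin{enumerate}[(1)]
\item The dg algebra $A_w$ is smooth and proper. Its perfect modules form the
category $\MF(\widehat R,w)$.
\item The map which sends $r\in R$ to the class of the central cycle
$r\cdot\mathrm{id}_G$ induces an isomorphism $\Jac(w)\cong\HH^0(A_w)$, and
$\HH^1(A_w)=0$.
\item The $R\otimes R'$-linear functor
$N\mapsto\Hom_{R\otimes R'}(G\otimes G'^{\vee},N)$ embeds
$\MF(R\otimes R',w-w')$ quasi-fully faithfully into the perfect
$A_{w'}$-$A_w$-bimodules.
\item Let $w-w'=\sum a_ib_i$, where the $a_i$ and $b_i$ together form a system
of parameters at the origin, and let $N$ be the corresponding Koszul
factorization. Then the cohomology of $\End(N)$ is generated by the identity and
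is isomorphic to $\widehat{R\otimes R'}/(a_i,b_i)$.
\end{enumerate}
\end{theo}

The first three parts are found in Sections 5--7 of \cite{dyck}. For (4), one
localizes at the origin and applies \cite[Sections 2.3, 4.2 and 4.6]{dyck}. This
identifies $\End(N)$ with the Koszul complex of the $b_i$ on the quotient by the
$a_i$.

\subsection{Gluing along a bimodule}

Let $A$ and $A'$ be dg algebras and let $\Nb$ be an $A'$-$A$-bimodule. Their
\emph{gluing} is the dg category with two objects
\[
T=\begin{pmatrix}A&0\\ \Nb&A'\end{pmatrix}.
\]
The next lemma is well known (cf. \cite{kuznetsov,ls}).

\begin{lem}\label{les}
There is a $2$-periodic exact sequence
\[
\cdots\lra\HH^i(T)\lra\HH^i(A)\oplus\HH^i(A')\lra\Ext^i(\Nb,\Nb)
\lra\HH^{i+1}(T)\lra\cdots
\]
where $\Ext$ is taken in bimodules. The first map is restriction and the second
is the difference of the two actions on $\Nb$. If $A$ and $A'$ are smooth and
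proper and $\Nb$ is a perfect bimodule, then $T$ is smooth and proper.
\end{lem}

\begin{proof}
Let $e,e'$ be the two diagonal idempotents. We have an exact sequence of
$T$-bimodules
\[
0\lra\Nb\lra Te\oplus e'T\lra T\lra0 .
\]
Since $eT=A$ and $Te'=A'$, the bimodules $\Nb$, $Te$ and $e'T$ are obtained by
derived induction from $\Nb$, $A$ and $A'$, respectively. Applying
$\operatorname{RHom}(-,T)$ gives the exact sequence. Induction preserves perfect
bimodules, which gives smoothness. Properness is clear.
\end{proof}

\section{Noncommutative singularities}
\label{sect.def}

\begin{defi}
A \emph{noncommutative singularity} is a smooth and proper dg category $A$ such
that $\HH^1(A)=0$ and $\HH^0(A)$ is a local ring. It is \emph{Gorenstein} if
this ring is Gorenstein. We put $\mu=\dim\HH^0(A)$.
\end{defi}

\subsection{The deformation space}

Let $V=\prod_{j\ge0}\Hom((\Pi A)^{\otimes j},\Pi A)$ be the shifted Hochschild
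complex, with its braces $a\{b_1,\dots,b_k\}$ and its Gerstenhaber bracket. Even
Hochschild classes are represented by odd elements of $V$.

Let $B$ be a complete local noetherian $\C$-algebra with residue field $\C$. A
\emph{deformation} of $A$ over $B$ is an odd element
$q=q_0+q_1+\cdots$ of $V\widehat\otimes B$ which satisfies $q\{q\}=0$ and
reduces to the structure of $A$. The curvature $q_0$ is allowed to be nonzero.
We write $\HH^*(q)$ for the cohomology of $\delta=[q,-]$. For odd elements $a,b$
we put
\[
ab=q\{a,b\}.
\]
This induces the cup product on $\HH^0(q)$. Signs are normalized so that central
even cycles multiply as they do in $A$. The Kodaira--Spencer class of a
derivation $X$ of $B$ is $\KS(X)=[Xq]\in\HH^0(q)$. Gauge transformations
preserve cup products and Kodaira--Spencer classes.

Let $A$ be a noncommutative singularity. Since $\HH^1(A)=0$, the $B$-module
$\HH^0(q)$ is free and reduces to $\HH^0(A)$. Obstructions and infinitesimal
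automorphisms both lie in $\HH^1(A)$, so standard deformation theory gives the
following. There is a deformation $q_t$ over $\Oo=\C[[t_1,\dots,t_\mu]]$ for
which $\KS$ is bijective. We call any such deformation \emph{versal}. Choose a
complement $K$ to the cocycles in $V^{\rm even}$. Then every deformation over
$B$ can be written uniquely as
\begin{equation}\label{slice}
q=\exp(\gamma)\cdot q_\tau,\qquad \tau:\Oo\to B,\quad
\gamma\in K\widehat\otimes\m_B,
\end{equation}
and $\tau$ depends only on the gauge class of $q$.

We put $M_A=\operatorname{Spf}\Oo$ and transport the cup product along $\KS$.
This gives a commutative, associative and unital multiplication $\circ$ of
vector fields on $M_A$. Up to isomorphism, it is independent of the choice of
$q_t$. The \emph{Euler class} of a deformation $q$ is the class of
$\frac12\sum_j(2-j)q_j$. The corresponding vector field on $M_A$ is denoted by
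$E$.

\begin{prop}\label{fman}
The space $M_A$ is a formal F-manifold with Euler field $E$. That is,
\[
\Lie_{X\circ Y}(\circ)=X\circ\Lie_Y(\circ)+Y\circ\Lie_X(\circ),
\qquad \Lie_E(\circ)=\circ .
\]
\end{prop}

\begin{proof}
We begin with the second identity. Let $\lambda=\exp(\varepsilon/2)$, and let
$\Psi$ multiply the cochains with $j$ inputs by $\lambda^{1-j}$. This map
preserves braces, so $q^\lambda=\lambda\Psi(q_t)$ is a deformation over
$\Oo[[\varepsilon]]$. Its $\varepsilon$-derivative at $\varepsilon=0$ is
$\frac12\sum(2-j)q_j$, which is therefore a cocycle. The classifying map of
$q^\lambda$ is a family of maps $\tau_\varepsilon:M_A\to M_A$ with
$\tau_0=\mathrm{id}$ and with derivative $E$. Moreover
\[
q^\lambda\{Xq^\lambda,Yq^\lambda\}=\lambda^3\,\Psi\big(q_t\{Xq_t,Yq_t\}\big),
\]
which is cohomologous to $\lambda^2(X\circ Y)q^\lambda$. Hence
$\tau_\varepsilon^*(\circ)=\exp(\varepsilon)\,\circ$, and we differentiate.

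For the first identity, call a \emph{field} a rule $a$ which assigns an odd
cocycle $a(q)$ to each deformation $q$, compatibly with base change. For fields
$a,b$ define $D_ab$ by
\[
b\big(q+\varepsilon a(q)\big)=b(q)+\varepsilon\,D_ab(q),\qquad\varepsilon^2=0 .
\]
Then $\delta(D_ab)=-[a,b]$. We say that $a$ lifts a vector field $X$ if the two
are related under the projection $q\mapsto\tau$. By (\ref{slice}), every vector
field has a lift. If $a,b$ lift $X,Y$, then $D_ab-D_ba$ lifts $[X,Y]$ and $ab$
lifts $X\circ Y$. For a third field $c$ we have
\begin{equation}\label{derivative}
D_c(ab)=c\{a,b\}+(D_ca)b+a(D_cb).
\end{equation}

Let $a,b,c,d$ lift $X,Y,Z,W$, and for a field $x$ put
\[
L_x=x\{c,d\}-D_{cd}\,x+(D_cx)d+c(D_dx).
\]
By (\ref{derivative}), the field $L_a$ lifts $\Lie_X(\circ)(Z,W)$. So we have to
show that $\Phi=L_{ab}-aL_b-L_ab$ is a coboundary. Write $\alpha_1=D_ca$,
$\alpha_2=D_cb$, $\alpha_3=D_da$ and $\alpha_4=D_db$. When $\Phi$ is expanded by
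means of (\ref{derivative}), the terms containing $D_{cd}\,a$ and $D_{cd}\,b$
cancel. What remains is
\begin{align*}
\Phi={}&(ab)\{c,d\}-(cd)\{a,b\}+(c\{a,b\})d+c(d\{a,b\})
-a(b\{c,d\})-(a\{c,d\})b\\
&+\big((\alpha_1b)d-(\alpha_1d)b\big)+\big((a\alpha_2)d-a(\alpha_2d)\big)\\
&+\big(c(\alpha_3b)-(c\alpha_3)b\big)+\big(c(a\alpha_4)-a(c\alpha_4)\big).
\end{align*}

We now use the braces operad $\Br$. It acts on $(V\widehat\otimes B,\delta)$ by
iterated braces with copies of $q$ inserted, and its homology is the
Gerstenhaber operad \cite{ks,dw}. Each of the four differences of triple
products above is the boundary of an element of $\Br(3)$. Each $\delta\alpha_i$
is, up to sign, a bracket of two of $a,b,c,d$. Therefore $\Phi$ is cohomologous
to $\Gamma(a,b,c,d)$ for a fixed element $\Gamma\in\Br(4)$ of homological degree
$2$.

We claim that $\Gamma$ is a cycle. The homotopy Leibniz rule in $\Br$ says that
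\[
\delta\big(x\{c,d\}+y_cd+cy_d\big)=-[x,cd]
\]
whenever $x,c,d$ are odd cocycles, $\delta y_c=-[x,c]$ and $\delta y_d=-[x,d]$.
The equation $\delta\Phi=0$ follows from this rule and from the formulas for the
differentials of $\alpha_i$, $D_{cd}\,a$ and $D_{cd}\,b$. So it also holds in the
$\Br$-algebra which is freely generated by four cocycles $a,b,c,d$ and six
elements with these differentials. There it gives $\delta\Gamma(a,b,c,d)=0$,
which proves the claim.

Thus $\Gamma$ acts on cohomology as a combination of Gerstenhaber monomials, each
of which contains a bracket. The bracket of two even classes is odd and hence
zero. So $\Phi$ is a coboundary.
\end{proof}

\subsection{Unfoldings}

A curved dg category $(A,d,h)$ satisfies $dh=0$ and $d^2b=bh-hb$. We regard it
as a structure $q$ with $q_0=h$, $q_1=d$ and $q_j=0$ for $j>2$. A cochain with
components of length $1$ and $0$ is written as a pair, in the same order as
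$(d,h)$. Twisting by an odd element $b$ replaces $(d,h)$ by
$(d+[b,-],\,h-db-b^2)$. Accordingly, the pair $([b,-],-db)$ is a coboundary.

\begin{lem}\label{unfolding}
Let $F\in R[[t]]$ reduce to $w$ at $t=0$, and let $A_F$ be the deformation
$(A_w[[t]],d,F-w)$ of $A_w$. Let $\rho:R[[t]]\to\HH^0(A_F)$ be the ring
homomorphism given by central cycles. Then $\rho$ kills the partial derivatives
of $F$ with respect to the variables of $R$. Moreover,
$\KS(\partial/\partial t_j)=\rho(\partial F/\partial t_j)$, and the Euler class
is $\rho(F)$.
\end{lem}

\begin{proof}
We have $(d,h)=([d_G,-],\,F-d_G^2)$. Extend a partial derivative $\partial$ of
$R$ to $A_w[[t]]$ by means of a basis of $G$, and put $b=\partial(d_G)$. Up to
sign, the coboundary of the cochain $\partial$ is the derivative of $(d,h)$,
namely $([b,-],\,\partial F-db)$. Hence $(0,\partial F)$ is a coboundary. The
formula for $\KS$ is immediate. The Euler class is represented by
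$(\frac12d,\,F-w)$. Subtracting the coboundary which belongs to $b=\frac12d_G$
leaves $(0,F)$.
\end{proof}

In view of Theorem \ref{dyck}, a miniversal unfolding $F$ of $w$ gives a versal
deformation of $A_w$. The multiplication is that of the relative Jacobian algebra
of $F$, and the eigenvalues of $E\circ$ are the critical values.

\subsection{Simple singularities}

Let $A$ be a noncommutative singularity and write
\[
\det(z-E\circ)=z^\mu+a_1z^{\mu-1}+\dots+a_\mu,\qquad a_k\in\Oo .
\]
The curvature of $A$ is zero, so its Euler class is killed by the ring
homomorphism from $\HH^0(A)$ to the cohomology of $A$. As $\HH^0(A)$ is local and
finite dimensional, this class is nilpotent. Thus all $a_k$ lie in the maximal
ideal $\m$ of $\Oo$.

\begin{defi}
The noncommutative singularity $A$ is \emph{simple} if the ideal
$(a_1,\dots,a_\mu)$ has finite colength in $\Oo$.
\end{defi}

In words, $A$ cannot be deformed along a curve while all critical values stay
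equal to zero. For a hypersurface, the zero locus of the $a_k$ is the
$\mu$-constant stratum, so this is the usual requirement that there be no
moduli.

\section{Gluing along a Chebyshev correspondence}
\label{sect.gluing}

We fix integers $m\ge3$ and $n\ge0$, and polynomials
$p,g\in\C[y_1,\dots,y_n]$ which vanish at the origin. Throughout this section we
assume that the algebra
\[
H=\C[[y]][\xi]\big/\big(\xi^2-m^2p^{m-2},\;
\partial_ig+\xi\,\partial_ip\ \ (1\le i\le n)\big)
\]
is nonzero and of finite dimension $\mu$. Here $\partial_i=\partial/\partial
y_i$. Choose polynomials $p_j,g_j$ in $y$ such that the elements $g_j+\xi p_j$,
$1\le j\le\mu$, form a basis of $H$. Put
\[
p_t=p+\sum t_jp_j,\qquad g_t=g+\sum t_jg_j,
\]
and
\[
H_t=\C[[y,t]][\xi]\big/\big(\xi^2-m^2p_t^{m-2},\;
\partial_ig_t+\xi\,\partial_ip_t\ \ (1\le i\le n)\big).
\]

\begin{theo}\label{construction}
There is a Gorenstein noncommutative singularity $T$, glued from two matrix
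factorization categories, with $\HH^*(T)\cong H$. It has a versal deformation
over $\Oo=\C[[t]]$ for which
\[
\partial/\partial t_j\longmapsto g_j+\xi p_j
\]
is an isomorphism of $\Oo$-algebras from the vector fields on $M_T$ onto $H_t$.
The Euler field is mapped to $g_t+\frac2mp_t\xi$.
\end{theo}

The proof occupies the rest of the section. In the first two subsections, $p$ is
treated as an independent variable.

\subsection{Dickson polynomials}

The Dickson polynomial $D(x,p)$ is the homogeneous form of the $m$-th Chebyshev
polynomial. It is defined by
\[
D(u+v,uv)=u^m+v^m .
\]
It is homogeneous of degree $m$ if $x$ has degree $1$ and $p$ has degree $2$, and
it begins with $x^m-mpx^{m-2}$. For $p\ne0$ it has the $m-1$ distinct critical
points $x=2\sqrt p\cos(\pi k/m)$, $0<k<m$, with critical values $\pm2p^{m/2}$.

Let $\eta=\exp(\pi i/m)$ and put
\[
Q(x,x',p)=(x'-\eta x)(x'-\eta^{-1}x)+(\eta-\eta^{-1})^2p .
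\]
This polynomial is irreducible, being linear in $p$ with a nonzero constant
coefficient. Its zero set is parameterized by
\[
x=u+v,\qquad x'=\eta u+\eta^{-1}v,\qquad p=uv .
\]
On this set $D(x',p)=-D(x,p)$, because $\eta^m=-1$. Hence
\begin{equation}\label{factor}
D(x,p)+D(x',p)=Q\cdot P
\end{equation}
for a polynomial $P(x,x',p)$ which is homogeneous of degree $m-2$.

\subsection{An exact sequence}

Consider the graded $\C[p]$-algebras
\begin{gather*}
J=\C[x,p]/(\partial_xD(x,p)),\qquad J'=\C[x',p]/(\partial_{x'}D(x',p)),\\
Z=\C[x,x',p]/(Q,P),\qquad S=\C[p,\xi]/(\xi^2-m^2p^{m-2}).
\end{gather*}
The derivatives of (\ref{factor}) lie in $(Q,P)$. So there are natural maps
$J\to Z$ and $J'\to Z$.

\begin{lem}\label{exact}
The assignment $\xi\mapsto(\partial_pD(x,p),\,-\partial_pD(x',p))$ defines an
algebra homomorphism $S\to J\times J'$. The sequence
\[
0\lra S\lra J\oplus J'\lra Z\lra0,
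\]
in which the last map is $(a,a')\mapsto a-a'$, is an exact sequence of
$S$-modules which are finite and free over $\C[p]$. Furthermore, $S\to J$ is
injective and $J/S$ is free over $\C[p]$.
\end{lem}

\begin{proof}
The algebras $J$ and $J'$ are free of rank $m-1$. They are reduced, since the
critical points of $D$ are distinct for $p\ne0$. At a critical point,
$\partial_pD$ is the derivative of the critical value, which is $\pm
mp^{m/2-1}$. Hence $(\partial_pD)^2=m^2p^{m-2}$ in $J$ and in $J'$, and the
homomorphism is well defined. Differentiating (\ref{factor}) with respect to $p$
shows that the two resulting maps $S\to Z$ agree. So the sequence is a complex of
$S$-modules.

Let $Q_0,P_0$ be the reductions of $Q,P$ modulo $p$. They are coprime, because
their product $x^m+x'^m$ is squarefree. Thus $Q,P,p$ is a regular sequence and
$Z$ is free of rank $2(m-2)$. The complete intersection
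$Z/pZ=\C[x,x']/(Q_0,P_0)$ is concentrated in degrees $0,\dots,m-2$.

The ring $\C[x,x']/(Q_0)$ is the coordinate ring of the two lines
$x'=\eta^{\pm1}x$, and it has dimension $2$ in each positive degree. On these
lines $x'^j=\eta^{\pm j}x^j$. For $1\le j\le m-2$ we have $\eta^j\ne\eta^{-j}$,
so $x^j$ and $x'^j$ span the part of degree $j$. Therefore $J\oplus J'\to Z$ is
surjective modulo $p$, and hence surjective by the graded Nakayama lemma. Its
kernel is free of rank $2(m-1)-2(m-2)=2$.

Finally, $\partial_pD\equiv-mx^{m-2}$ modulo $p$, and $m-2>0$. So $1$ and
$\partial_pD$ are part of a basis of $J$. This proves the last assertion. It also
shows that $S$ is a direct summand of rank $2$ of $J\oplus J'$, and so it is the
whole kernel.
\end{proof}

The lemma has a simple meaning for $p\ne0$. The correspondence $Q=0$ joins the
$k$-th critical point of $D(x,p)$ to the $(k\pm1)$-st critical points of
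$-D(x',p)$. The resulting graph is a union of two paths, one for each critical
value. The sequence computes the cohomology of this graph.

\subsection{Hochschild cohomology of the gluing}

We now substitute $p=p(y)$ and define
\[
w(x,y)=D(x,p(y))+g(y),\qquad w'(x',y')=-D(x',p(y'))+g(y').
\]
Choose difference quotients $\nabla_i$ with
$w'(x',y)-w'(x',y')=\sum(y_i-y_i')\nabla_i$. By (\ref{factor}),
\begin{equation}\label{koszul}
w-w'=Q(x,x',p(y))\,P(x,x',p(y))+\sum_{i=1}^n(y_i-y'_i)\nabla_i .
\end{equation}
Let $N$ be the Koszul factorization of $w-w'$ given by this expression.

Denote the base change along $\C[p]\to\C[[y]]$ by a subscript $y$. The ring $S_y$
is local of dimension $n$. By our assumption on $H$, the elements
$f_i=\partial_ig+\xi\,\partial_ip$ form a system of parameters in it. The
$S_y$-modules $S_y$, $J_y$, $J'_y$, $Z_y$ and $(J/S)_y$ are free over $\C[[y]]$.
So they are maximal Cohen--Macaulay or zero, and the sequence
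$f=(f_1,\dots,f_n)$ has no higher Koszul homology on any of them.

The images of $f_i$ in $J_y$ and $J'_y$ are $\partial_iw(x,y)$ and
$\partial_iw'(x',y)$, and the latter is the restriction of $\nabla_i$ to $y'=y$.
Hence
\begin{gather*}
S_y/(f)=H,\qquad J_y/(f)=\Jac(w),\qquad J'_y/(f)=\Jac(w'),\\
Z_y/(f)=\C[[x,x',y,y']]/(Q,\,P,\,y_i-y_i',\,\nabla_i).
\end{gather*}
All these algebras are nonzero and finite dimensional. In particular, $w$ and
$w'$ have isolated critical points at the origin, and the $2n+2$ factors in
(\ref{koszul}) form a system of parameters. Lemma \ref{exact} now yields an exact
sequence
\begin{equation}\label{reduced}
0\lra H\lra\Jac(w)\oplus\Jac(w')\lra Z_y/(f)\lra0,
\end{equation}
and it shows that $H\to\Jac(w)$ is injective.

Let $\Nb=\Hom_{R\otimes R'}(G\otimes G'^\vee,N)$, and define $T$ to be the
gluing of $A_w$ and $A_{w'}$ along $\Nb$.

\begin{prop}\label{hh}
The category $T$ is smooth and proper, and $\HH^1(T)=0$. Restriction to $A_w$
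maps $\HH^0(T)$ isomorphically onto the subalgebra $H$ of $\Jac(w)$.
\end{prop}

\begin{proof}
By Theorem \ref{dyck}, the bimodule $\Nb$ is perfect, and $\Ext^*(\Nb,\Nb)$ is
$Z_y/(f)$, placed in even degree. Elements of $R$ and $R'$ act on $\Nb$ by
multiplication. So the second map in Lemma \ref{les} is the surjection in
(\ref{reduced}). All assertions follow.
\end{proof}

The algebra $H$ is a local complete intersection. Thus $T$ is a Gorenstein
noncommutative singularity.

\subsection{The versal deformation}

Replace $p,g$ by $p_t,g_t$ in the definitions of $w$ and $w'$ and in
(\ref{koszul}). This gives unfoldings $F,F'$ of $w,w'$, and a differential on
$N[[t]]$ whose square is $F-F'$. We leave $G$ and $G'$ unchanged. The induced
operator on $\Nb[[t]]$ then has square $(F-w)-(F'-w')$. Together with the
differentials of $A_w$ and $A_{w'}$, it makes $T[[t]]$ into a curved dg category
$T_t$ with curvature
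\[
h=\begin{pmatrix}F-w&0\\0&F'-w'\end{pmatrix}.
\]
This is a deformation of $T$. Its restriction to the first object is the
deformation $A_F$ of Lemma \ref{unfolding}.

\begin{proof}[Proof of Theorem \ref{construction}]
Restriction of cochains to the first object preserves braces. So it induces a
ring homomorphism $\res:\HH^0(T_t)\to\HH^0(A_F)$ which preserves
Kodaira--Spencer and Euler classes. It is a map of finite free $\Oo$-modules and
is injective modulo $\m$ by Proposition \ref{hh}. Hence it is injective.

By Lemmas \ref{unfolding} and \ref{exact}, there is an $\Oo$-algebra homomorphism
\[
\sigma:H_t\lra\HH^0(A_F),\qquad y_i\mapsto\rho(y_i),\quad
\xi\mapsto\rho\big(\partial_pD(x,p_t)\big).
\]
By the chain rule,
\[
\res\KS(\partial/\partial t_j)=\rho(\partial F/\partial t_j)
=\sigma(g_j+\xi p_j).
\]
Modulo $\m$, these classes form a basis of $H\subset\Jac(w)$. So $T_t$ is versal
by Proposition \ref{hh}. The elements $g_j+\xi p_j$ generate the $\Oo$-module
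$H_t$ by Nakayama's lemma, and their images under $\sigma$ are linearly
independent. Thus $\sigma$ and $\res\circ\KS$ are injective algebra homomorphisms
with the same image, which gives the asserted isomorphism.

Finally, $\res\KS(E)=\rho(F)$. The identity $mD=x\,\partial_xD+2p\,\partial_pD$
shows that this class equals $\sigma(g_t+\frac2mp_t\xi)$.
\end{proof}

\section{The classification}
\label{sect.class}

Let $W$ be an irreducible finite Coxeter group of rank $\mu$, with degrees
$2=d_1\le\dots\le d_\mu=h$. The orbit space $\C^\mu/W$ is an F-manifold
\cite{dubrovin,givental,hertling}. In the coordinates given by basic invariants,
its Euler field is $\sum(d_i/h)\,t_i\,\partial/\partial t_i$. We write $M_W$ for
its formal germ at the origin.

\begin{theo}\label{classification}
\leavevmode
\begin{enumerate}[(1)]
\item If $A$ is a simple Gorenstein noncommutative singularity, then $M_A\cong
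M_W$ as F-manifolds with Euler field, for a unique irreducible finite Coxeter
group $W$.
\item Every irreducible finite Coxeter group arises in this way.
\end{enumerate}
\end{theo}

\subsection{Only Coxeter groups occur}

A complex F-manifold is called \emph{massive} if its multiplication is
generically semisimple. We use the following result
\cite[Theorem 18.3]{hertling}.

\begin{theo}[Hertling]\label{hertling}
Let $M$ be a massive F-manifold whose germs fall into finitely many isomorphism
classes. If the tangent algebra at a point is local and Gorenstein, then the germ
of $M$ at this point is isomorphic to the germ at the origin of $\C^\mu/W$ for an
irreducible finite Coxeter group $W$.
\end{theo}

To apply it, we have to pass from formal to complex manifolds.

\begin{lem}\label{weights}
Let $A$ be simple. In suitable coordinates $E=\sum\omega_it_i\,\partial/\partial
t_i$ with all $\omega_i>0$. In these coordinates the multiplication is polynomial
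and makes $\C^\mu$ into a massive F-manifold whose germs fall into finitely many
isomorphism classes.
\end{lem}

\begin{proof}
By Proposition \ref{fman}, we have $\Lie_E(E\circ)=E\circ$. Therefore
\begin{equation}\label{eigen}
E(a_k)=k\,a_k .
\end{equation}
So $E$ preserves the ideal $(a_1,\dots,a_\mu)$, and hence its radical $\m$. Let
$E=E_s+E_n$ be the Jordan decomposition of $E$, and choose coordinates in which
$E_s=\sum\omega_it_i\,\partial/\partial t_i$. The derivation $E_n$ kills the
eigenvectors $a_k$. Since $\Oo$ is a finite extension of $\C[[a_1,\dots,a_\mu]]$,
it follows that $E_n=0$. For each $i$, some $a_k$ is nonzero on the $t_i$-axis.
It then contains a monomial $t_i^r$, and $\omega_i=k/r>0$.

The structure constants of $\circ$, the components of the unit field and the
$a_k$ are all eigenvectors of $E$. As the weights are positive, they are
polynomials. The weighted homogeneous map
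$\Lambda=(a_1,\dots,a_\mu):\C^\mu\to\C^\mu$ vanishes only at the origin, so it is
finite and surjective. In particular $E\circ$ generically has distinct
eigenvalues, and the F-manifold is massive.

Let $\Sigma_l$ be the constructible set of points at which the tangent algebra
has exactly $l$ local factors. There $E\circ$ has at most $l$ distinct
eigenvalues. Since $\Lambda$ is finite, $\dim\Sigma_l\le l$. The germ at a point
of $\Sigma_l$ is a product of $l$ germs of F-manifolds
\cite[Theorem 4.2]{hertling}, and the flows of their $l$ unit fields preserve the
multiplication. So each isomorphism class of germs in $\Sigma_l$ contains an
$l$-dimensional submanifold through each of its points. It therefore meets the
smooth $l$-dimensional locus of $\Sigma_l$ in a nonempty open set. This locus has
finitely many connected components, so there are finitely many classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}(1)]
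Lemma \ref{weights} and Theorem \ref{hertling} give an isomorphism of germs of
F-manifolds. We check that it preserves the Euler fields. Their difference $X$
satisfies $\Lie_X(\circ)=0$. So in canonical coordinates near a semisimple point,
$X$ is a constant combination of the idempotent fields. The characteristic
polynomial of $X\circ$ is therefore constant. As $X$ vanishes at the origin, all
eigenvalues are zero and $X=0$.

Consequently the weights $\omega_i$ are the numbers $d_i/h$. The smallest of them
is $2/h$. So they determine the degrees, and the degrees determine $W$.
\end{proof}

\subsection{All Coxeter groups occur}

By what we have just proved, it suffices to find, for each $W$, a simple
Gorenstein noncommutative singularity whose weights are the numbers $d_i/h$. For
the simply laced types we take $A_w$, where $w$ is the simple singularity of the
same name. For the remaining types we apply Theorem \ref{construction} to the
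following data, with $n=0$ in the first row and $n=1$ in the others.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c|c|c}
W&m&p&g&w&H&\text{weights}\\ \hline
I_2(m)&m&0&0&x^m&\C[\xi]/(\xi^2)&\frac2m,\,1\\
F_4&4&0&y^3&x^4+y^3&\C[y,\xi]/(y^2,\xi^2)&\frac16,\,\frac12,\,\frac23,\,1\\
H_3&5&y&0&x^5-5x^3y+5xy^2&\C[y]/(y^3)&\frac15,\,\frac35,\,1\\
H_4&5&0&y^3&x^5+y^3&\C[y,\xi]/(y^2,\xi^2)&\frac1{15},\,\frac25,\,\frac23,\,1\\
B_r&4&y&y^r-2y^2&x^4-4x^2y+y^r&\C[y]/(y^r)&\frac1r,\,\frac2r,\dots,1
\end{array}
\]
Here $r\ge3$. The groups $B_2$ and $G_2$ are $I_2(4)$ and $I_2(6)$. The last
column lists the numbers $d_i/h$.

\begin{proof}[Proof of Theorem \ref{classification}(2)]
We first treat the simply laced types and the first four rows together. In these
rows $w$ is a quasi-homogeneous simple singularity, of type $A_{m-1}$, $E_6$,
$D_6$ and $E_8$, respectively. Give $w$ the weight $1$. Then $x$ has weight $1/m$
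and $\xi$ has weight $1-2/m$. The variable $y$ has weight $2/5$ in type $H_3$ and
$1/3$ in types $F_4$ and $H_4$.

Choose a monomial basis of $H$, or of $\Jac(w)$ in the simply laced case. Give
$t_j$ the weight $\omega_j$ which is $1$ minus the weight of the $j$-th monomial.
These are the weights in the table, and in the simply laced case they are well
known to be the numbers $d_i/h$. The unfolding $F$ is quasi-homogeneous of weight
$1$. Hence $\rho(F)=\sum\omega_jt_j\,\rho(\partial F/\partial t_j)$, which means
that $E=\sum\omega_jt_j\,\partial/\partial t_j$.

It remains to prove simplicity. The relative Jacobian algebra of the polynomial
$F$ is a graded free $\C[t]$-module. The classes $\partial F/\partial t_j$ are
independent at $t=0$, so they are part of a basis. Thus at every $t\in\C^\mu$ the
tangent algebra embeds into the global Jacobian algebra of $F_t$, and $E(t)$ is
mapped to the class of $F_t$. All critical points of $F_t$ are adjacent to $w$.
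So they are simple, and hence quasi-homogeneous in suitable local coordinates.
The class of $F_t$ is therefore a scalar in each local factor. If $E(t)\circ$ is
nilpotent, then this class is zero. It follows that $E(t)=0$, and so $t=0$.

We turn to type $B_r$, where $w$ is not quasi-homogeneous in the given
coordinates. Use the basis $1,y,\dots,y^{r-1}$ of $H$. Then $p_t=y$ and
$g_t=\varphi-2y^2$, with
\[
\varphi=y^r+t_ry^{r-1}+\dots+t_2y+t_1 .
\]
Eliminating $\xi=4y-\varphi'$ gives
\[
H_t=\Oo[[y]]\big/\big(\varphi'\cdot(\varphi'-8y)\big),\qquad
E\longmapsto\varphi-\tfrac12y\varphi' .
\]
Let $y_0\in\m$ be the unique solution of $\varphi'(y_0)=8y_0$. It satisfies
$y_0\equiv t_2/8$ modulo $\m^2$. The eigenvalues of $E\circ$ are the critical
values of $\varphi$, together with $\varphi(y_0)-4y_0^2$.

Write $\varphi(y_0+z)=\varphi(y_0)+8y_0z+z^2\psi(z)$ with $\psi\in\Oo[z]$. Since
$r\ge3$, we have $\psi(0)\in\m$. By Hensel's lemma, the equation
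$8\beta+\beta^2\psi(y_0\beta)=-4$ has a solution $\beta\in\Oo$. The element
$b=y_0(1+\beta)$ then satisfies $\varphi(b)=\varphi(y_0)-4y_0^2$. Put
\[
\widetilde\varphi(y)=\varphi(y+b)=y^r+s_1y^{r-1}+\dots+s_r .
\]
Modulo $\m^2$ we have $s_1\equiv t_r+rb$ and $s_j\equiv t_{r+1-j}$ for $j\ge2$,
and $b$ is a multiple of $t_2$. So the $s_j$ are coordinates.

The eigenvalues of $E\circ$ are now the critical values of $\widetilde\varphi$,
together with $\widetilde\varphi(0)$. Hence $a_k$ is a polynomial in the $s_j$,
and it is homogeneous of weight $k$ if $s_j$ has weight $j/r$. If all critical
values of $\widetilde\varphi$ vanish, then $\widetilde\varphi$ has a single root.
If also $\widetilde\varphi(0)=0$, then $\widetilde\varphi=y^r$. So $T$ is simple.
By (\ref{eigen}), the derivations $E$ and $\sum(j/r)\,s_j\,\partial/\partial s_j$
agree on the $a_k$. As $\Oo$ is finite over $\C[[a_1,\dots,a_r]]$, they are
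equal.
\end{proof}

\section{Noncommutative geometry}
\label{sect.geom}

Let $T$ be one of the categories of Theorem \ref{construction}, and think of it
as a noncommutative space $\mathcal X$. We compare $\mathcal X$ with the spaces
attached to hypersurfaces in \cite[Section 7]{dyck}. Like those, it is dg affine,
smooth and proper.

\medskip\noindent
{\bf The Hodge cohomology of $\mathcal X$ has a single parity.}
Hochschild homology is additive under gluing. By the calculation in
\cite[Section 6.3]{dyck}, we obtain
\[
\HH_*(T)\cong\Jac(w)\oplus\Jac(w'),
\]
placed in the parity of $n+1$. The Hodge-to-de Rham spectral sequence of
$\mathcal X$ therefore degenerates.

\medskip\noindent
{\bf $\mathcal X$ is not Calabi--Yau.}
For a smooth and proper Calabi--Yau category, Hochschild homology and cohomology
have the same dimension. By (\ref{reduced}), for $T$ these dimensions differ by
$\dim Z_y/(f)$, which is positive. In particular, $T$ is not Morita equivalent to
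any $A_f$. In type $H_4$, for example, the Hochschild homology has dimension $16$
and the Hochschild cohomology has dimension $4$.

\medskip\noindent
{\bf $\mathcal X$ is not determined by its deformation space.}
For $m=3$ and $n=0$, the category $T$ has type $I_2(3)=A_2$. So it has the same
F-manifold as the category of matrix factorizations of $x^3$, although the two
are not Morita equivalent. A classification of the simple noncommutative
singularities up to Morita equivalence would therefore need further invariants,
and we leave it open.

\end{document}
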